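# The Optimal Number of Deterministic Components for One Letter Tropical Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Jecker, Mazowiecki, Orlikowski, Purser and Sinclair-Banks showed that a unary weighted automaton over the tropical semiring with $n$ states can be efficiently written as a union of $n$ deterministic automata. We determine the optimal number of deterministic automata for every $n$. It is the largest number $J(n)$ of distinct fractions in $[0,1)$ whose denominators sum to at most $n$, so it grows like $3(n/2\pi)^{2/3}$. It is also the exact worst-case number of registers of an equivalent cost register automaton. If the weights are bounded by $W$, our components have $O(n^2+n^{5/3}W)$ states and are computable in time polynomial in $n$ and $W$. We prove that the factor $W$ is necessary and that neither exponent can be lowered.

## 1 Introduction

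A weighted automaton over the tropical semiring $(\mathbb Z\cup\{\infty\},\min,+)$ maps a word to the least weight of an accepting run on it. Such an automaton need not have a deterministic equivalent, even when the alphabet has one letter. In that case, however, it is always equivalent to a finite union of deterministic automata [5, 10]. The number of automata in the union measures how much non-determinism is needed, and it bounds the number of registers needed by a cost register automaton (CRA).

Almagor et al. [1] recently made this representation efficient. From an automaton with $n$ states they compute, in polynomial time, at most $n$ deterministic automata with at most $2n^2+n$ states each. They deduce a weighted version of Chrobak's normal form [3], and they show that deciding whether a given number of registers suffices is coNP-complete. In this paper we ask how many deterministic automata, or registers, can actually be required.

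**Our contributions.** The answer is an arithmetic function $J(n)\sim 3(n/2\pi)^{2/3}$. For instance, $J(1000)=88$. Let the automaton have $n$ states and weights of absolute value at most $W\ge1$. We construct an equivalent union of at most $J(n)$ deterministic automata, each with $O(n^2+n^{5/3}W)$ states, in time polynomial in $n$ and $W$ (Theorem 2). This also gives a Chrobak normal form with at most $J(n)$ cycles.

We then show that this result is optimal in three respects.

- For every $n$, some automaton needs $J(n)$ components, and even $J(n)$ registers, whatever size is allowed (Theorem 11).
- If the size of the components may not depend on the weights, then $n$ components can be necessary (Proposition 12).
- With $J(n)$ components, size $\Omega(n^2)$ can be necessary, and so can size $n^{5/3-\varepsilon}W$ for every $\varepsilon>0$ (Theorem 13).

We also give a trade-off between size and number of components (Theorem 3). Within the size, weight and time bounds of [1], it gives at most $\min\{n,\,O(n^{2/3}+n^{1/2}W^{1/4})\}$ components.

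**Related work.** Nachtigall [12] expanded the large powers of a tropical $n\times n$ matrix into at most $n$ periodic terms, and Sergeev and Schneider [14] developed this into the CSR expansion. Merlet, Nowak and Sergeev [11] proved that the expansion holds from the exponent $(n-1)^2+1$ on, and Nishida [13] computes it in cubic time. We use a version of this expansion as our starting point. We know of no earlier sublinear bound on the number of terms needed for an automaton.

Several of our tools come from elsewhere. Removing cycles by a zero-sum argument goes back at least to Hartmann and Arguelles [6], and is also used in [1, 11]. Sun [15] studies sums of periodic maps through the set of fractions determined by their periods, and we use the same Fourier expansion. Lifting tropical vectors to a field is standard [4], as is discarding linearly dependent constraints [7]. A count very similar to $J(n)$ underlies Jarník's theorem on lattice points on convex curves [8].

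## 2 Preliminaries

**Weighted automata.** We use the model of [1]. A *unary WFA* $\mathcal A$ has a finite set of states, sets of initial and accepting states, and transitions with integer weights. For $t\in\mathbb N=\{0,1,\dots\}$, the value $\mathcal A(t)$ is the least weight of an accepting run of length $t$, or $\infty$ if there is none. We write $\|\mathcal A\|$ for the largest absolute value of a transition weight. A union of automata computes the minimum of their values.

The *width* of $\mathcal A$ is the largest number of states reachable from the initial states by runs of one common length. The functions computed by WFAs of width at most $k$ are exactly those computed by CRAs with $k$ registers and linear updates [2].

**Runs and cycles.** A run $\rho$ has a length $\mathsf{len}(\rho)$, a weight $\mathsf{wt}(\rho)$, and a state at each of the *positions* $0,\dots,\mathsf{len}(\rho)$. A *cycle* is a non-empty run that ends where it starts. Its *slope* is its weight divided by its length. A run *visits* a cycle if it passes through a state of that cycle. We abbreviate strongly connected component to SCC.

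**Deterministic automata.** A WFA is *deterministic* if it has one initial state and at most one transition leaving each state. A union of $k$ such automata has width at most $k$. Suppose that a deterministic $\mathcal B$ has at most $S$ states and has a run of length $t\ge S$ from its initial state. This run ends on a simple cycle, say of length $\ell\le S$ and slope $\beta$, and $\mathcal B(t+\ell)=\mathcal B(t)+\beta\ell$. We call $\beta$ the slope of $\mathcal B$.

**The function $J$.** List the reduced denominators of the rationals in $[0,1)$ in non-decreasing order:
$$d_1,d_2,d_3,\ldots=1,2,3,3,4,4,5,5,5,5,6,6,\ldots$$
Thus $d$ appears $\varphi(d)$ times, where $\varphi$ is Euler's function. Define
$$J(n)=\max\{k: d_1+\dots+d_k\le n\}.$$
The standard estimates $\sum_{d\le x}\varphi(d)\sim 3x^2/\pi^2$ and $\sum_{d\le x}d\varphi(d)\sim 2x^3/\pi^2$ give $J(n)\sim3(n/2\pi)^{2/3}$ and $d_{J(n)}=\Theta(n^{1/3})$.

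**Reduced runs.** Consider a run with one *marked* position, which splits it into two halves. The run is *$\ell$-reduced* if there is no non-empty family of non-overlapping cycles, each an infix of one half, whose total length is divisible by $\ell$. Deleting such a family preserves the first state, the last state, the marked state and the length modulo $\ell$.

**Lemma 1.** *In an automaton with $n$ states, an $\ell$-reduced run has at most $2n+(\ell-1)s$ positions in SCCs of size at most $s$. In particular, if $\ell\le n$, its length is less than $n^2+n$.*

*Proof.* Any $\ell$ integers have a non-empty subfamily with sum divisible by $\ell$. So the two halves together contain at most $\ell-1$ non-overlapping cycles.

Each half passes through an SCC in at most one contiguous stretch. If the stretch has $v$ positions and the SCC has $s'\le s$ states, the stretch contains $c=\lfloor (v-1)/s'\rfloor$ non-overlapping cycles, and $v\le s'+cs$. Summing over the stretches gives the first bound. For the second, take $s=n$. ∎

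## 3 Unions of Few Deterministic Unary WFAs

Throughout this section, fix a unary WFA $\mathcal A$ with $n$ states, and let $W=\max\{1,\|\mathcal A\|\}$. A *decomposition with stem $T$* is a family of deterministic unary WFAs $\mathcal B_1,\dots,\mathcal B_k$, its *components*, such that:

1. $\mathcal A(t)=\min_i\mathcal B_i(t)$ for every $t$;
2. each $\mathcal B_i$ is a path of $T$ states leading to a simple cycle, and all these paths have the same weights and accepting states;
3. the $k$ cycles have total length at most $n$; and
4. $\|\mathcal B_i\|\le 2(T+n)\|\mathcal A\|$ for every $i$.

Our main result is the following.

**Theorem 2.** *$\mathcal A$ has a decomposition with at most $J(n)$ components and stem $O(n^2+n^{5/3}W)$. It can be computed in time polynomial in $n$ and $W$.*

Along the way we obtain a bound for shorter stems.

**Theorem 3.** *For every integer $T\ge n^2+n$, $\mathcal A$ has a decomposition with stem $T$ and at most*
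$$\min\Bigl\{n,\ 8\max\bigl\{n^{2/3},\,n(W/T)^{1/4}\bigr\}\Bigr\}$$
*components. It can be computed in time polynomial in $T$ and $\log W$.*

For $T=n^2+n$, the components have at most $n^2+2n$ states and weights bounded by $6n^2\|\mathcal A\|$. So Theorem 3 contains the decomposition theorem of [1, Section 3.1].

**Proof overview.** We first write $\mathcal A$ as a minimum of terms, each the sum of a linear function and a periodic function, with periods summing to at most $n$. Linear algebra then selects at most $J(n)$ terms that suffice for all very large inputs. The difficulty is that a discarded term may stay optimal for a long time before a term of smaller slope overtakes it. We show that for our choice of stem this requires large SCCs, and that the states of these SCCs pay for keeping such terms.

### 3.1 Periodic Terms

We follow Nachtigall's scheme [12]. Let $\mathcal A_1=\mathcal A$. As long as $\mathcal A_i$ has a cycle, choose a simple cycle $\gamma_i$ of least slope in $\mathcal A_i$, and delete its states to obtain $\mathcal A_{i+1}$. This takes polynomial time [9].

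We obtain disjoint cycles $\gamma_1,\dots,\gamma_m$ with lengths $\ell_i$ and slopes $\alpha_1\le\dots\le\alpha_m$. In particular $\sum_i\ell_i\le n$. The *type* of the index $i$ is the pair $(\ell_i,\alpha_i)$.

Let $b_i(t)$ be the minimum of $\mathsf{wt}(\rho)-\alpha_i\mathsf{len}(\rho)$ over the accepting runs $\rho$ of $\mathcal A_i$ that visit $\gamma_i$ and satisfy $\mathsf{len}(\rho)\equiv t\pmod{\ell_i}$. It is $\infty$ if there is no such run. The function $b_i$ has period $\ell_i$. The *$i$-th term* is
$$f_i(t)=\alpha_it+b_i(t).$$

**Lemma 4.** *The functions $b_i$ are well defined, are computable in polynomial time, and satisfy $b_i(t)\ge-2nW$. Moreover, for every $t\ge n^2+n$:*

1. *if $f_i(t)$ is finite, it is the weight of an accepting run of length $t$ that visits $\gamma_i$; and*
2. *$\mathcal A(t)=\min_i f_i(t)$.*

*Proof.* Subtract $\alpha_i$ from every weight of $\mathcal A_i$. No cycle now has negative weight, and every transition has weight at least $-2W$. Hence every run has weight at least $-2nW$. The values of $b_i$ are shortest-path distances in the product graph that records the state, the length modulo $\ell_i$, and whether $\gamma_i$ has been visited. This proves the first sentence.

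For (1), take a shortest run attaining $b_i(t)$ and mark a visit to $\gamma_i$. Deleting cycles does not increase the shifted weight, so this run is $\ell_i$-reduced. By Lemma 1 it is shorter than $t$. Inserting copies of $\gamma_i$ at the mark gives a run of length $t$ and weight $f_i(t)$.

For (2), part (1) gives $\mathcal A(t)\le\min_if_i(t)$. Conversely, an accepting run of length $t$ contains a cycle, so it visits some $\gamma_i$. For the least such $i$ it is a run of $\mathcal A_i$, and so its weight is at least $f_i(t)$. ∎

From now on $T\ge n^2+n$. An index $i$ is *optimal at $t$* if $f_i(t)=\mathcal A(t)<\infty$. A set of indices is *sufficient* if it contains an optimal index for every $t\ge T$ with $\mathcal A(t)<\infty$.

**Lemma 5.** *Given a sufficient set with $k$ distinct types, one can compute a decomposition with stem $T$ and $\max\{k,1\}$ components, in time polynomial in $T$ and $\log W$.*

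*Proof.* For each type $(\ell,\alpha)$ in the set, define a function $g$ as follows. For $t<T$, let $g(t)=\mathcal A(t)$. For $t\ge T$, let $g(t)$ be the minimum of $f_i(t)$ over the indices of this type in the set. If the set is empty, use the type $(1,0)$, with $g(t)=\infty$ for $t\ge T$. The minimum of these functions $g$ is $\mathcal A$, and $g(t+\ell)=g(t)+\alpha\ell$ for $t\ge T$.

Let $y(t)=g(t)$ when this is finite, and $y(t)=0$ otherwise. Then $y(0)=0$, and $|y(t)|\le t\|\mathcal A\|$ by Lemma 4. Take states $0,\dots,T+\ell-1$, where $0$ is initial and $t$ is accepting when $g(t)$ is finite. Give the transition from $t$ to $t+1$ the weight $y(t+1)-y(t)$. Close the cycle with a transition from $T+\ell-1$ to $T$ of weight $y(T)+\alpha\ell-y(T+\ell-1)$. This automaton computes $g$, and the four conditions follow. ∎

### 3.2 Discarding Terms by Linear Algebra

For very large $t$, the finite values $f_i(t)$ are ordered as the pairs $(\alpha_i,b_i(t))$ are ordered lexicographically. The next lemma finds a small set of indices that always contains a least pair.

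**Lemma 6.** *Given a set $I$ of indices, one can compute in polynomial time a subset $G\subseteq I$ such that:*

1. *whenever $i\in I$ and $b_i(t)<\infty$, some $j\in G$ has $b_j(t)<\infty$ and $(\alpha_j,b_j(t))\le_{\rm lex}(\alpha_i,b_i(t))$; and*
2. *$\sum_{j\in G}\ell_j\ge d_1+\dots+d_{|G|}$.*

*Proof.* There are at most $n$ distinct pairs $(\alpha_i,b_i(t))$ with $b_i(t)$ finite. Give them ranks $1,2,\dots$ in decreasing lexicographic order. Let $v_i(t)=(n+1)^r$ if $(\alpha_i,b_i(t))$ has rank $r$, and $v_i(t)=0$ if $b_i(t)=\infty$. The sequence $v_i$ has period $\ell_i$. Condition (1) says that the pointwise maximum of the $v_i$ is the same over $G$ as over $I$.

Start with $G=I$. While there is a non-trivial rational relation $\sum_{j\in G}c_jv_j=0$, remove an index $i$ for which $|c_i|$ is largest. For every $t$ the relation gives
$$v_i(t)\le\sum_{j\in G\setminus\{i\}}v_j(t).$$
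The sum has fewer than $n$ summands, each zero or a power of $n+1$. So if $v_i(t)>0$, some summand is at least $v_i(t)$. Hence the removal preserves the pointwise maximum.

All the $v_j$ satisfy the linear recurrence with characteristic polynomial $\prod_i(X^{\ell_i}-1)$, whose degree is at most $n$. A relation therefore holds as soon as it holds for $t=0,\dots,n-1$. So Gaussian elimination carries out the procedure in polynomial time.

At the end, the sequences $v_j$ with $j\in G$ are independent over $\mathbb Q$, and hence over $\mathbb C$. Sort them by $\ell_j$, and let $\ell$ be the $s$-th of these periods. The first $s$ sequences lie in the span of the sequences $t\mapsto e^{2\pi\mathrm i\theta t}$, where $\theta\in[0,1)$ is rational with denominator at most $\ell$. There must be at least $s$ such $\theta$, which means $d_s\le\ell$. Summing over $s$ proves (2). ∎

### 3.3 When a Smaller Slope Takes Over

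An index $j$ *reaches* $t$ if some accepting run of $\mathcal A$ visits $\gamma_j$ and has length congruent to $t$ modulo $\ell_j$. This holds in particular when $b_j(t)<\infty$. The index $j$ *owns* $t$ if it is the least index with cycle length $\ell_j$ that reaches $t$. An *owner* is an index that owns some $t$. For each $\ell$ there are at most $\ell$ owners with cycle length $\ell$.

Let $j$ be an owner. For each residue modulo $\ell_j$ that it owns, take a shortest accepting run that visits $\gamma_j$ and whose length has that residue. Let $\rho_j$ be a longest one of these runs, and let $h_j$ be its length. Both can be found by breadth-first search in the product graph. Mark a visit of $\rho_j$ to $\gamma_j$. Then $\rho_j$ is $\ell_j$-reduced, so $h_j<T$. Put
$$\delta_j=\frac{2W(h_j+n)}{T}.$$

**Lemma 7.** *If $j$ owns $t\ge T$ and $\alpha_i>\alpha_j+\delta_j$, then $i$ is not optimal at $t$.*

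*Proof.* Inserting copies of $\gamma_j$ into a run of length at most $h_j$ shows that $\mathcal A(t)\le\alpha_jt+2Wh_j$. On the other hand, $f_i(t)\ge\alpha_it-2nW>\alpha_jt+2Wh_j$. ∎

A single $h_j$ can be of order $n\ell_j$. The next lemma bounds all the owners of one cycle length together by the same order.

**Lemma 8.** *For every $\ell$ and every state $q$, the runs $\rho_j$ with $\ell_j=\ell$ visit $q$ at most $2\ell$ times in total.*

*Proof.* Label each visit to $q$ at or after a mark by the number of steps already taken, modulo $\ell$. No label repeats within one run, because the run is $\ell$-reduced. Suppose that $\rho_j$ and $\rho_{j'}$ share a label, with $j<j'$. Follow $\rho_j$ up to its visit and then continue along $\rho_{j'}$. This accepting run visits $\gamma_j$, and its length is congruent to $h_{j'}$. So $j$ reaches $h_{j'}$, although $j'$ owns it. This contradiction shows that there are at most $\ell$ such visits.

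Now label each visit to $q$ before a mark by the number of remaining steps, modulo $\ell$. The same argument applies, following first $\rho_{j'}$ and then $\rho_j$. So there are at most $\ell$ of these visits as well. ∎

*Proof of Theorem 3.* Keep an index $i$ if some owner $j$ with $\ell_j=\ell_i$ satisfies $\alpha_j\le\alpha_i\le\alpha_j+\delta_j$. If $i$ is optimal at $t\ge T$, then some $j\le i$ with $\ell_j=\ell_i$ owns $t$, and Lemma 7 shows that $i$ is kept. So the kept indices form a sufficient set.

For cycle length $\ell$, the slopes are multiples of $1/\ell$, and Lemma 8 gives $\sum_j h_j\le2\ell n$, summed over the owners of this length. The number of kept types of length $\ell$ is therefore at most
$$\sum_j(1+\ell\delta_j)\le\ell+6\ell^2nW/T.$$
Let $x=\min\{n^{1/3},(T/W)^{1/4}\}$. At most $n/x$ indices have $\ell_i>x$. So the number of kept types is at most
$$n/x+x^2+6x^3nW/T\le8n/x.$$
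It is also at most $m\le n$. Apply Lemma 5. ∎

### 3.4 Proving Theorem 2

Set
$$\Lambda=d_{J(n)+1},\qquad L=2\Lambda,\qquad T=n^2+n+16L^2(n+L^3)W.$$
Since $L=\Theta(n^{1/3})$, we have $T=O(n^2+n^{5/3}W)$.

Call an index $i$ *short* if $\ell_i\le L$, and *long* otherwise. A short index $i$ is *contested* if $\alpha_j<\alpha_i\le\alpha_j+\delta_j$ for some short owner $j$. Call an SCC of $\mathcal A$ *large* if it has more than $2L^2$ states. Let $N$ be the total number of states in large SCCs.

**Claim 9.** *The contested indices have at most $N/(2L)$ types.*

*Proof.* Fix a short owner $j$. Let $\beta_1<\beta_2<\cdots$ be the slopes of short indices in $(\alpha_j,\alpha_j+\delta_j]$, and let $\beta_0=\alpha_j$. If $\beta_s$ has reduced denominator $e$, then at most $L/e$ short types have this slope, while $\beta_s-\beta_{s-1}\ge1/(eL)$. So at most $L^2(\beta_s-\beta_{s-1})$ short types have slope $\beta_s$. Summing over $s$, the owner $j$ accounts for at most $\lfloor L^2\delta_j\rfloor$ contested types.

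Let $u_j$ be the number of positions of $\rho_j$ in large SCCs. Lemma 1 gives $h_j\le u_j+2n+2L^3$. By the choice of $T$,
$$L^2\delta_j\le\frac{2L^2Wu_j}{T}+\frac12 .$$
Since $\lfloor y+\frac12\rfloor\le2y$ for $y\ge0$, we get $\lfloor L^2\delta_j\rfloor\le4L^2Wu_j/T$.

By Lemma 8, the sum of $u_j$ over the short owners is at most $\sum_{\ell\le L}2\ell N\le2L^2N$. The number of contested types is thus at most $8L^4WN/T\le N/(2L)$. ∎

*Proof of Theorem 2.* We use the following fact.

> $(\ast)$ If a short uncontested index $i$ is optimal at $t\ge T$, then every short index $j$ that reaches $t$ has $\alpha_j\ge\alpha_i$.

Indeed, suppose $\alpha_j<\alpha_i$. Some $j'\le j$ with $\ell_{j'}=\ell_j$ owns $t$, and $\alpha_{j'}<\alpha_i$. As $i$ is uncontested, $\alpha_i>\alpha_{j'}+\delta_{j'}$. This contradicts Lemma 7.

We now split the indices into four groups and choose which ones to keep.

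1. *Contested indices.* We keep them all. By Claim 9 they have at most $N/(2L)$ types.

2. *Long indices.* We keep them all. Let $N'$ be the total length of the long cycles outside large SCCs. There are at most $(N+N')/L$ long indices.

3. *Short uncontested indices whose cycle lies in a large SCC.* We keep $i$ if $\alpha_i$ is least among the short indices of its SCC. This gives at most $L$ types per large SCC, and so at most $N/(2L)$ types in all.

   No optimal index is lost. Let $i$ be optimal at $t\ge T$, and let $j$ be a short index of the same SCC. By Lemma 4, an accepting run of length $t$ visits $\gamma_i$. At that visit, insert $\ell_j$ copies of a cycle that visits $\gamma_j$. This shows that $j$ reaches $t$, so $\alpha_j\ge\alpha_i$ by $(\ast)$.

4. *All other indices.* These are short, uncontested and outside large SCCs. We keep the subset $G$ given by Lemma 6. If an index $i$ of this group is optimal at $t\ge T$, take $j\in G$ as in Lemma 6(1). Then $j$ reaches $t$, so $\alpha_j=\alpha_i$ by $(\ast)$. Hence $f_j(t)\le f_i(t)$, and $j$ is optimal at $t$.

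The kept indices therefore form a sufficient set. Let $e$ be the number of types kept from the first three groups. Then
$$e\le\frac{2N+N'}{L}\le\frac{N+N'}{\Lambda}.$$
The large SCCs, the long cycles outside them, and the cycles indexed by $G$ are pairwise disjoint. With Lemma 6(2), this gives
$$d_1+\dots+d_{|G|}+e\Lambda\le n.$$
In particular $|G|\le J(n)$. If $|G|+e>J(n)$, then the left side is at least $d_1+\dots+d_{J(n)+1}$, since each of these denominators is at most $\Lambda$. That sum exceeds $n$, a contradiction.

So at most $J(n)$ types are kept. Every step of the selection takes polynomial time, and Lemma 5 finishes the proof. ∎

An automaton is in *Chrobak normal form* if it is a path whose last state branches into disjoint simple cycles. As in [1], we can merge the identical paths of a decomposition to obtain this form.

**Corollary 10.** *In time polynomial in $n$ and $W$, one can compute a WFA in Chrobak normal form that is equivalent to $\mathcal A$, has $O(n^2+n^{5/3}W)$ states, and has at most $J(n)$ cycles, of total length at most $n$.*

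## 4 The Worst-Case Number of Registers

We now show that $J(n)$ cannot be lowered, even if we allow arbitrary automata of bounded width.

**Theorem 11.** *For every $n\ge1$ there is a unary WFA with at most $n$ states such that every equivalent WFA has width at least $J(n)$. Hence, for unary WFAs with at most $n$ states, the worst-case number of deterministic components, the worst-case width and the worst-case number of CRA registers all equal $J(n)$.*

The automaton is built from residue classes. Let $K=d_{J(n)}$ and $M=\operatorname{lcm}(1,\dots,K)$. A *point* is a residue modulo $M$. A *class* is a residue class whose modulus divides $M$. We view a class both as a set of points and as a set of inputs. A sequence of classes is *triangular* if each class contains a point, its *witness*, that lies in no earlier class.

For a prime $p\le K$, let $x_p$ be the least non-negative remainder of the point $x$ modulo the largest power of $p$ dividing $M$. By the Chinese remainder theorem, these *coordinates* can be chosen independently and determine $x$. Define
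$$\lambda(x)=\prod_{p\le K}\min\{p^e: e\ge0,\ p^e>x_p\},\qquad C_x=\{y: y\equiv x\pmod{\lambda(x)}\}.$$
For each $d\le K$, exactly $\varphi(d)$ points have $\lambda(x)=d$. So we can fix a set $X$ of $J(n)$ points whose values $\lambda(x)$ are $d_1,\dots,d_{J(n)}$. It contains every point with $\lambda(x)<K$.

If $y\in C_x$, then each $x_p$ is a remainder of $y_p$, so $x_p\le y_p$. Consequently, for any set of points $x$, the classes $C_x$ listed by non-increasing $\sum_px_p$ form a triangular sequence, with $x$ as the witness of $C_x$. We call this the *standard order*.

*Proof of Theorem 11.* List the classes $C_x$, $x\in X$, in standard order, with witnesses $x^{(1)},\dots,x^{(J(n))}\in\{0,\dots,M-1\}$. For the $i$-th class, take a cycle whose length is the modulus and whose transitions all have weight $i$. Give it one initial and one accepting state, so that it accepts exactly this class. The union $\mathcal A$ of these cycles has at most $n$ states, and $\mathcal A(t)=it$ whenever $t\equiv x^{(i)}\pmod M$.

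We conclude with the separation argument of [1, Section 4.2]. Let $\mathcal A'$ be equivalent to $\mathcal A$, and let $u$ be a large multiple of $M$. For each $i$, take a least-weight accepting run of $\mathcal A'$ of length $u+x^{(i)}$. Its prefix of length $u$ has weight $iu+O(1)$, with a constant independent of $u$. So these prefixes have distinct weights. They must end in distinct states, since otherwise a heavier prefix could be replaced by a lighter one. Hence $\mathcal A'$ has width at least $J(n)$.

The second sentence follows from Theorem 2 and the correspondence between width and registers. ∎

## 5 Lower Bounds on the Size of the Components

The term $n^2$ in Theorem 2 is necessary for a classical reason that does not involve weights. For $n\ge3$, take a cycle on $n$ states, with a chord that creates a cycle of length $n-1$. Let one state common to both cycles be initial and accepting. The largest rejected input is $t_0=n^2-3n+1$. A union of deterministic automata with at most $t_0$ states each that rejects $t_0$ must reject infinitely many inputs. So some component has more than $t_0$ states.

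The rest of this section concerns the term $n^{5/3}W$.

### 5.1 Dependence on the Weights

**Proposition 12.** *For all $n,S\ge1$ there is a unary WFA $\mathcal A$ with $n$ states and $\|\mathcal A\|\le2Sn^2$ that is not equivalent to a union of fewer than $n$ deterministic WFAs with at most $S$ states each.*

*Proof.* Take accepting states $q_0,\dots,q_{n-1}$, with $q_0$ initial. Put a loop of weight $-i$ on $q_i$. For $i\ge1$, add a transition from $q_0$ to $q_i$ of weight $2Si(i+1)-i$. For $t\ge1$,
$$\mathcal A(t)=\min_{0\le i<n}\bigl(2Si(i+1)-it\bigr),$$
and the $i$-th expression is minimal for $4Si\le t\le4S(i+1)$.

Let $t=4Si+2S$. In an equivalent union, take a component $\mathcal B$ with $\mathcal B(t)=\mathcal A(t)$, and let it have cycle length $\ell\le S$ and slope $\beta$. Then
$$\mathcal A(t)\pm\beta\ell=\mathcal B(t\pm\ell)\ge\mathcal A(t\pm\ell)=\mathcal A(t)\mp i\ell,$$
so $\beta=-i$. Hence the components have at least $n$ distinct slopes. ∎

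Taking $S=2^n$ shows that, with weights written in binary, even $n-1$ components may require superpolynomial size.

### 5.2 The Exponent 5/3

**Theorem 13.** *Let $\varepsilon>0$, let $n$ be sufficiently large in terms of $\varepsilon$, and let $W$ be a sufficiently large integer in terms of $n$. There is a unary WFA with at most $n$ states and weights in $[0,W]$ such that every equivalent union of at most $J(n)$ deterministic WFAs has a component with at least $n^{5/3-\varepsilon}W$ states.*

**Proof overview.** We rearrange the triangular sequence of Section 4 so that many witnesses can each serve two classes with coprime moduli. The corresponding cycles can have very close slopes, so one overtakes the other very late. The additional classes have small moduli. We exchange them for classes with large moduli, and use the states saved to delay the overtaking further.

We keep the notation of Section 4. Fix an integer $w\ge3/\varepsilon$, and let $P=K^{1/(w+2)}$. We write $[r]=\{1,\dots,r\}$. In Steps 1–3, asymptotic notation refers to $n\to\infty$ with $w$ fixed.

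**Step 1: Blocks.** A *block* is a point $z$ with exactly $2w$ non-zero coordinates, all at primes in $(P,2P]$ and all of value at most $P$. Let $p_1<\dots<p_{2w}$ be its primes. For $V\subseteq[2w]$, the *restriction* $z|V$ keeps the coordinates at $p_j$ for $j\in V$ and is zero elsewhere. Its *size* is $|V|$.

We have $\lambda(z|V)=\prod_{j\in V}p_j$. This is $o(K)$ when $|V|\le w+1$, and it exceeds $K$ when $|V|\ge w+2$. Since the coordinate of $z|V$ at $p$ is less than $p$, we also have
$$z|V\in C_y\quad\Longrightarrow\quad y\text{ is a restriction of }z.\tag{1}$$

There are $\nu=\Theta(P/\log P)$ primes in $(P,2P]$, and hence $\Theta((\nu P)^{2w})$ blocks. Each shares a restriction of size $w$ with $O((\nu P)^w)$ blocks. A greedy choice therefore gives a set $Z$ of
$$\mu=\Theta\bigl((P^2/\log P)^w\bigr)=o(K^2)$$
blocks, no two of which share a restriction of size $w$.

For $z\in Z$, let $R_z$ be the set of its restrictions of size $w$ or $w+1$. The sets $R_z$ are pairwise disjoint subsets of $X$.

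**Step 2: New classes for one block.** Fix $z\in Z$. Below, $Y$ and $Y'$ denote subsets of $[2w]$ of size $w$. For $j\in[2w]\setminus Y$, define the class
$$D(Y,j)=\{y\in C_{z|Y}: y\equiv0\pmod{p_j}\}.$$
Its modulus is $o(K)$. It contains $z|V$ exactly when $Y\subseteq V$ and $j\notin V$. The *list of $z$* consists of the following classes, in this order.

- (a) All $D(Y,j)$ with $j>\max Y$, by non-increasing $j$.
- (b) For each $Y\ne[w]$, one class $D(Y,j)$ with $j<\max Y$, by non-decreasing sum of the elements of $Y$.
- (c) The class $E_z=C_{z|[w]}$.

The list has $\binom{2w}{w+1}+\binom{2w}{w}=|R_z|$ members.

**Claim 14.** *The list of $z$ is triangular, with restrictions of $z$ as witnesses, and with $z$ as the witness of $E_z$.*

*Proof.* For $D(Y,j)$ in (a), take the witness $z|V$ with $V=Y\cup\{j+1,\dots,2w\}$. Suppose it lies in a class $D(Y',j')$ of (a) with $j'\ge j$. Then $j'\notin V$ forces $j'=j$. Hence $Y'\subseteq V\cap[j-1]=Y$, and the two classes are the same.

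For $D(Y,j)$ in (b), take $V=Y\cup\{\max Y+1,\dots,2w\}$. Here $Y$ consists of the $w$ smallest elements of $V$. Every $Y'\subseteq V$ has $\max Y'\ge\max Y$, so $V$ contains every $j'>\max Y'$. Thus $z|V$ lies in no class of (a). Every $Y'\subseteq V$ other than $Y$ has a larger sum than $Y$, so $z|V$ lies in no earlier class of (b).

Finally, $z$ lies in $E_z$ and in no class $D(Y,j)$. ∎

We also define the *twin* of $E_z$ to be $E'_z=C_{z|\{w+1,\dots,2w\}}$. It contains $z$. The moduli of $E_z$ and $E'_z$ are coprime, exceed $P^w$, and are $o(K)$.

**Step 3: The whole sequence.** Let $U$ be the union of the classes $C_{z|Y}$ over all $z\in Z$ and all $Y$ of size $w$. Every class in a list, and every twin, is contained in $U$. Split $X\setminus\bigcup_zR_z$ into the set $X^-$ of points in $U$ and the set $X^+$ of points outside $U$. Form the sequence consisting of:

- the classes $C_x$ for $x\in X^-$, in standard order;
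- the lists of the blocks in $Z$, one after another;
- the classes $C_x$ for $x\in X^+$, in standard order.

This sequence has exactly $J(n)$ classes.

**Claim 15.** *The sequence is triangular, with the witnesses already chosen. Moreover, $E'_z$ contains no witness of a class that comes after $E_z$.*

*Proof.* Each part is triangular on its own, so we only compare different parts.

Consider a witness $z|V$ from the list of $z$. Suppose that it lies in $C_y$ with $y\in X^-$. By (1), $y$ is a restriction of $z$. Its size is at least $w$ because $y\in U$, and at most $w+1$ because $\lambda(y)\le K$. So $y\in R_z$, a contradiction.

Next, let $z'\in Z$ be another block. Each class in its list, and also $E'_{z'}$, is contained in some $C_{z'|Y}$. By (1) and the choice of $Z$, none of them contains $z|V$.

Finally, a witness in $X^+$ lies outside $U$. So it is enough to check that $C_y\subseteq U$ for $y\in X^-$. Choose $z$ and $Y$ with $y\in C_{z|Y}$. Then $y$ is non-zero at all the primes of $z|Y$, so $\lambda(z|Y)$ divides $\lambda(y)$. Hence $C_y\subseteq C_{z|Y}\subseteq U$. ∎

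The moduli of the sequence and of the twins sum to at most $n+o(\mu K)$. The sequence contains $\Theta(K^2)$ classes $C_x$ with $x\in X^-\cup X^+$ and modulus at least $K/2$. Delete $\mu-1$ of them. This preserves Claim 15.

Call the remaining sequence $H_1,\dots,H_\kappa$, so that $\kappa+\mu=J(n)+1$. For large $n$, the moduli of these classes and of the twins sum to at most $n-s$, where
$$s=\lfloor\mu K/3\rfloor .$$

**Step 4: The automaton.** If $H_i$ is not of the form $E_z$, give it the slope $\alpha_i=4^i$. Now let $H_i=E_z$, and let $a$ and $a'$ be the moduli of $E_z$ and $E'_z$. Choose integers $0\le u<a$ and $0<u'\le a'$ with $u'a-ua'=1$. Give $E_z$ and $E'_z$ the slopes
$$\alpha_i=4^i+u/a\qquad\text{and}\qquad\alpha'_i=4^i+u'/a'.$$
Both lie in $[4^i,4^i+1]$, and $0<\alpha'_i-\alpha_i=1/(aa')<P^{-2w}$.

For each $H_i$ and each twin, take a cycle whose length is the modulus, with one accepting state. Use the weights $4^i$ and $4^i+1$ to give it the assigned slope. Except for the cycles of the classes $E_z$, give each cycle one initial state so that it accepts exactly its class.

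Add one path of $s$ non-accepting states, the first of which is initial. From its last state, add a transition into the cycle of each $E_z$, placed so that this cycle accepts exactly the inputs $t\ge s$ in $E_z$. All transitions leaving states of the path have weight $W$.

The resulting WFA $\mathcal A$ has at most $n$ states. For large $W$, its weights lie in $[0,W]$.

*Proof of Theorem 13.* In this proof, $O(1)$ may depend on $n$ and $w$, but not on $W$ or on the input. By Claim 15, an input congruent to the witness of $H_i$ modulo $M$ can be accepted only in the cycle of $H_i$ and in cycles of larger slope. So for all sufficiently large such inputs $t$,
$$\mathcal A(t)=\alpha_it+c_i,\tag{2}$$
where $c_i$ does not depend on $t$. If $H_i=E_z$, then $c_i=sW+O(1)$.

Suppose that $\mathcal A$ is equivalent to a finite union of deterministic WFAs with at most $S=\lfloor P^{2w}sW/7\rfloor$ states each. For each $i$, some component attains (2) infinitely often, and so has slope $\alpha_i$. This gives $\kappa$ distinct slopes.

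We find one more slope for each $i$ with $H_i=E_z$. Choose $t\equiv z\pmod M$ with $t=P^{2w}sW/2+O(1)$. The twin accepts $t$, so
$$\mathcal A(t)\le\alpha'_it+O(1)\le\alpha_it+sW/2+O(1).$$
For large $W$ we therefore have
$$t\ge3S,\qquad\mathcal A(t)<\alpha_it+c_i,\qquad\mathcal A(t)\le2\cdot4^it.\tag{3}$$
Take a component $\mathcal B$ with $\mathcal B(t)=\mathcal A(t)$. Let it have cycle length $\ell$ and slope $\beta$. For large $r$, equation (2) gives
$$\mathcal A(t)+\beta rM\ell=\mathcal B(t+rM\ell)\ge\alpha_i(t+rM\ell)+c_i.$$
By (3), this forces $\beta>\alpha_i$.

On the other hand, the state of $\mathcal B$ after $t$ steps is first reached after some $t'<S$ steps. All weights of $\mathcal A$ are non-negative, so
$$0\le\mathcal A(t')\le\mathcal B(t')=\mathcal A(t)-\beta(t-t').$$
By (3), this forces $\beta\le3\cdot4^i$.

The intervals $(\alpha_i,3\cdot4^i]$ are pairwise disjoint and contain no $\alpha_j$. So the components have at least $\kappa+\mu=J(n)+1$ distinct slopes. It follows that an equivalent union of at most $J(n)$ automata has a component with more than $P^{2w}sW/7$ states. Finally,
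$$P^{2w}s=\Theta\!\left(\frac{KP^{4w}}{(\log P)^w}\right)=\Theta\!\left(\frac{n^{\frac53-\frac{8}{3(w+2)}}}{(\log n)^w}\right),$$
which exceeds $7n^{5/3-\varepsilon}$ for large $n$. ∎

## 6 Future Directions

The worst-case number of components is now known exactly. For large weights, Theorems 2 and 13 determine their size up to a factor $n^{o(1)}$. The proof of Theorem 13 uses weights that are superpolynomial in $n$, and we do not know whether smaller components suffice for polynomially bounded weights.

We have also not determined the full trade-off between the number of components and their size. The components in Theorem 3 have cycles of length at most $n$, and longer cycles may give a better bound.
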